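# A short proof of Wang's criteria for infinite 2-class field towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** V. Y. Wang gave five criteria for an imaginary quadratic field with five ramified primes to have an infinite 2-class field tower. We prove them without relative genus theory, using Dirichlet's unit theorem instead. Three of the five become instances of one stronger statement. In a separate supplement we settle the Rédei matrices 16 and 28, for which Wang needed an additional hypothesis.

## 1. Introduction

Let $K$ be an imaginary quadratic field whose discriminant $D=d_1\cdots d_5$ is a product of five prime discriminants, and let $p_i$ be the prime dividing $d_i$. Martinet [Ma] asked whether the 2-class field tower of $K$ must be infinite.

The answer is yes if the class group has 4-rank at least 3 (Hajir [H]), or if exactly one $d_i$ is negative (Mouhib [Mo]). Benjamin [B] and Sueyoshi [Su] settled many further cases. Boston and J. Wang [BW] give computational evidence that the answer is no for $D=-5460$.

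Throughout, $I$ is a nonempty proper subset of $\{1,\dots,5\}$ and
$$F=\mathbb Q\Big(\sqrt{\textstyle\prod_{i\in I}d_i}\Big).$$
Let $H\subseteq H^+$ be the ordinary and narrow Hilbert 2-class fields of $F$, and let $h\le h^+$ be their degrees over $F$.

The main result of [W] consists of the following criteria (Lemmas 3.6, 3.11 and 3.16 there). The theorems on Rédei matrices in [W, §4] are special cases of them.

**Theorem 1 (V. Y. Wang).** *The 2-class field tower of $K$ is infinite in each of the following cases.*

| Case | $F$ | $h$ | Among $p_1,\dots,p_5$, at least |
|---|---|---|---|
| (a) | imaginary, three prime discriminants | $\ge16$ | two are inert in $F$ |
| (b) | imaginary, two prime discriminants | $\ge16$ | two are inert in $F$ |
| (c) | two positive prime discriminants | $\ge8$ | one is inert in $F$ |
| (d) | two positive prime discriminants | $\ge4$ | two are inert in $F$ |
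| (e) | imaginary, two prime discriminants | $\ge4$ | one is inert in $F$ and one splits completely in $H$ |

The only earlier proof I know is Wang's, which follows the method of Martinet, Schmithals [Sm] and Schoof [Sc]. It derives a class rank bound from the ambiguous class number formula for $KH/H$, and estimates a unit norm index for real and for imaginary $H$. It then counts primes in $H$, with help from the genus field of $F$. Finally it checks a different numerical inequality in each of the five cases.

### What is new

The proof in Section 2 keeps the Golod–Shafarevich theorem and Schmithals's observation that primes inert in $F$ split completely in $H/F$. It simplifies the rest in two ways.

1. The rank bound comes directly from taking square roots of the ideals generated by $S$-units. This removes the ambiguous class number formula, the unit cohomology behind it, and the passage from ambiguous class numbers to ranks. The device is classical (compare [RZ, CS]), and I claim no novelty for the bound itself.

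2. In (a), (b) and (c) we adjoin $\sqrt{d_j}$ for each unused prime $p_j$, instead of estimating how $p_j$ splits. This doubles the degree and keeps the residue degree of the inert primes equal to 2. The three cases then reduce to the same count.

The second step gives a stronger theorem with no extra work.

**Theorem 2.** *Suppose that $h^+\ge 2^{|I|+1}$. Suppose also that two of the $p_i$ are inert in $F$, or that $F$ is real and one of them is inert. Then the 2-class field tower of $K$ is infinite.*

This contains (a), lowers 16 to 8 in (b), and replaces $h$ by $h^+$ in (c). Fields $F$ with $|I|=4$ were used earlier by Benjamin [B].

Section 2 contains the whole proof of Theorems 1 and 2. Section 3 reads off Wang's applications. Sections 4 and 5 are supplements: the first settles matrices 16 and 28, and the second answers Wang's question on prime splitting.

## 2. Proof of Theorems 1 and 2

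Write $\operatorname{rk}$ for the 2-rank. We use three textbook results, all of which also underlie Wang's proof.

**Golod–Shafarevich** (see [R]). A totally imaginary field $k$ of degree $2m$ has an infinite 2-class field tower if $\operatorname{rk}\mathrm{Cl}(k)\ge 2+2\sqrt{m+1}$.

**Dirichlet.** Let $S$ be a finite set of places of a number field, containing the infinite places. Then the $S$-units modulo squares form an $\mathbb F_2$-space of dimension $|S|$.

**Hilbert class fields.** The fields $H$ and $H^+$ are Galois over $\mathbb Q$ and unramified over $F$ at all finite primes. We have $[H^+:H]\le2$, and $H$ is totally real if $F$ is real. A prime of $F$ with a totally positive generator splits completely in $H^+$. In particular, *a rational prime inert in $F$ has residue degree 2 in $H^+$.*

Let $M$ be the maximal unramified pro-2 extension of $K$, that is, the union of its 2-class field tower. It contains every $\sqrt{d_i}$. It contains $H^+$, because $KH^+/KF$ and $KF/K$ are unramified. It also contains the 2-class field tower of every number field between $K$ and $M$.

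**Lemma 3.** *Let $L\subset M$ be a number field of degree $m$. Let $T$ be a nonempty set of primes that divide $D$ and are unramified in $L$. Let $S$ be the set of places of $L$ above $T\cup\{\infty\}$. Then $M/K$ is infinite if either*

*(i) $m\ge32$ and $|S|\ge 3m/2$, or*

*(ii) $m\ge8$ and $|S|\ge 2m+1$.*

*Proof.* Put $k=KL$. The primes of $T$ ramify in $K$ but not in $L$. Hence $k$ is totally imaginary of degree $2m$, and every finite prime in $S$ becomes the square of an ideal in $k$. So each $S$-unit $a$ of $L$ satisfies $a\mathcal O_k=\mathfrak a^2$ for a fractional ideal $\mathfrak a$ of $k$.

Let $X$ be the image of the $S$-units of $L$ in $k^\times/k^{\times2}$. The only nontrivial square class of $L$ that becomes trivial in $k$ is that of $D$. Therefore $\dim X\ge|S|-1$.

The rule $a\mapsto[\mathfrak a]$ defines a homomorphism $X\to\mathrm{Cl}(k)[2]$. If $\mathfrak a=(b)$, then $a/b^2$ is a unit of $k$. Since $k$ has $m$ infinite places, the kernel has dimension at most $m$. Thus
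$$\operatorname{rk}\mathrm{Cl}(k)\ge |S|-m-1.$$

Golod–Shafarevich applies to $k$ once $|S|-m-3\ge2\sqrt{m+1}$. This holds in both cases, since $m/2-3\ge 2\sqrt{m+1}$ for $m\ge32$, and $m-2\ge2\sqrt{m+1}$ for $m\ge8$. ∎

**Proof of Theorem 2.** Let $T$ consist of two inert primes $p_i$ if $F$ is imaginary, and of one if $F$ is real. Put
$$\Omega=H^+\big(\sqrt{d_j}: j\notin I,\ p_j\notin T\big)\subset M.$$
Each square root introduces a new ramified prime, so
$$[\Omega:\mathbb Q]=2h^+\cdot2^{5-|I|-|T|}\ge2^{7-|T|}.$$

A prime $p\in T$ is unramified in $\Omega$. The square of its Frobenius is trivial on $H^+$ and on each $\sqrt{d_j}$, hence on $\Omega$. So $p$ has at least $m/2$ prime factors in any subfield of $\Omega$ of degree $m$.

If $F$ is imaginary, take $L=\Omega$. Then $m\ge32$, and $\infty$ and the two primes of $T$ each contribute at least $m/2$ places.

If $F$ is real, take $L=\Omega\cap\mathbb R$, so that again $m\ge32$. Complex conjugation on $H^+$ lies in the normal subgroup $\mathrm{Gal}(H^+/H)$ of order at most 2. It is therefore central in $\mathrm{Gal}(H^+/\mathbb Q)$, and hence in $\mathrm{Gal}(\Omega/\mathbb Q)$. So $L$ is totally real. Now $\infty$ contributes $m$ places, and the prime of $T$ contributes at least $m/2$.

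In both cases Lemma 3(i) applies. ∎

**Proof of Theorem 1.** Cases (a), (b) and (c) are contained in Theorem 2. For (d) and (e), take $L=H$ and $T=\{p_j:j\notin I\}$, so that $m=2h\ge8$. Counting the places above $\infty$ and then those above the three primes of $T$ gives
$$|S|\ge m+\tfrac m2+\tfrac m2+1\quad\text{in (d)},\qquad |S|\ge\tfrac m2+\tfrac m2+m+1\quad\text{in (e)}.$$
Lemma 3(ii) applies. ∎

Each of Wang's three lemmas also lists the sufficient condition $\operatorname{rk}\mathrm{Cl}(KH)\ge2+2\sqrt{2h+1}$. That is the Golod–Shafarevich theorem itself, for $k=KH\subset M$.

## 3. The Rédei matrices

For $i\ne j$, define $a_{ij}\in\mathbb F_2$ by the Kronecker symbol $\left(\frac{d_i}{p_j}\right)=(-1)^{a_{ij}}$. For $j\notin I$, the prime $p_j$ is inert in $F$ exactly when $\sum_{i\in I}a_{ij}=1$.

The table lists every case of the theorems in [W, §4]. Each matrix is given by its five rows, with a dot on the diagonal and `x` for an unspecified entry. The signs are as follows.

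- For $A$, $C$ and $D_1$, all $d_i$ are negative. Otherwise $d_1,d_2,d_3<0<d_4,d_5$.
- For $\mathcal D_2$, $C$ and $D_1$, we have $d_1=-4$. Otherwise no $d_i$ equals $-4$.

For $C$, choose distinct $u,v\in\{2,3,4\}$ with $a_{u1}=a_{v1}$.

| Name | Rows | $I$ | Inert in $F$ | Hypothesis in [W] | Hypothesis here |
|---|---|---|---|---|---|
| $\mathcal D_2$ | `.1100 x.111 x0.11 111.x 111x.` | 1,4,5 | $p_2,p_3$ | $h\ge16$ | same |
| $A$ | `.1101 0.110 00.11 100.1 0100.` | 3,4,5 | $p_1,p_2$ | $h\ge16$ | same |
| $C$ | `.1111 x.101 x0.11 x10.1 1000.` | $u,v,5$ | the other two | $h\ge16$ | same |
| $D_1$ | `.1111 x.110 10.11 000.1 1100.` | 1,3,4 | $p_2,p_5$ | $h\ge16$ | same |
| 28 | `.1101 0.111 00.01 010.1 1111.` | 1,2,3 | $p_4,p_5$ | $h\ge16$ | none (§4) |
| 32 | `.1111 0.101 00.10 101.1 1101.` | 3,5 | $p_1,p_2$ | $h\ge16$ | $h\ge8$ |
| 34a | `.1111 0.101 00.11 101.0 1110.` | 4,5 | $p_2$ | $h\ge8$ | $h^+\ge8$ |
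| 49 | `.1001 0.111 10.11 011.0 1110.` | 4,5 | $p_1$ | $h\ge8$ | $h^+\ge8$ |
| 16 | `.1110 0.101 00.10 101.1 0101.` | 3,5 | $p_2$ | $p_1$ splits completely in $H$ | none (§4) |
| 28 | as above | 3,4 | $p_2$ | $p_1$ splits completely in $H$ | none (§4) |

Under Wang's hypotheses, the first eight lines are instances of Theorem 2. That theorem also gives the weaker hypotheses shown for 32, 34a and 49.

Under his hypotheses, the last two lines are instances of Theorem 1(e). There, as in [W], the inequality $h\ge4$ comes from the Rédei–Reichardt criterion: for $I=\{i,i'\}$, we have $h^+\ge4$ exactly when $a_{ii'}=a_{i'i}=0$.

For example, $D=(-23)(-7)(-19)(37)(5)$ has matrix 32, and $F=\mathbb Q(\sqrt{-95})$ has $h=8$. Theorem 2 applies, while Wang's theorem for this matrix does not.

## 4. Supplement: matrices 16 and 28

These two matrices are listed as open in [W], and I know of no later resolution.

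**Theorem 4.** *Suppose that no $d_i$ equals $-4$. Write $\{3,4,5\}=I\sqcup\{j\}$. Suppose that $F$ is imaginary with $h\ge4$, that $p_2$ is inert in $F$, and that*
$$\left(\frac{d_i}{p_1}\right)=1\quad(i\in I),\qquad\left(\frac{d_j}{p_1}\right)=-1.$$
*Then the 2-class field tower of $K$ is infinite. In particular, this holds for every $K$ with matrix 16 (take $j=4$) or matrix 28 (take $j=5$).*

The proof adjoins $\sqrt{d_j}$ as before, and then passes to a decomposition field, as Mouhib does in [Mo]. Step 3 is the standard count behind Shafarevich's generator rank formula [Sh].

*Proof.* **Step 1: an octic field in which $p_1$ splits completely.** The 2-class group of $F$ is cyclic, so $H$ contains a unique quartic extension $L_0$ of $F$. It is Galois over $\mathbb Q$ and contains $B=\mathbb Q(\sqrt{d_i}:i\in I)$. Put $\Omega=L_0(\sqrt{d_j})$, so that
$$\mathrm{Gal}(\Omega/\mathbb Q)=\mathrm{Gal}(L_0/\mathbb Q)\times\{\pm1\}.$$
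The Frobenius of $p_1$ is $(z,-1)$, where $z$ lies in $\mathrm{Gal}(L_0/B)$. This subgroup is normal of order 2, hence central.

If $z=1$, apply Lemma 3(ii) to $L_0$ with $T=\{p_1,p_2,p_j\}$. Here $|S|\ge4+8+4+1=17$, and we are done.

Assume $z\ne1$, and let $L$ be the fixed field of $(z,-1)$. It is Galois of degree 8, contains $F$, and does not contain $\sqrt{d_j}$. The set $\Sigma$ of its primes above $p_1p_2$ has 12 elements: eight of degree 1 above $p_1$, and four of degree 2 above $p_2$. All of them ramify in $k=KL$. The inertia group of $p_j$ in $\Omega$ is generated by $(1,-1)$, so $p_j$ has ramification index 2 in $L$.

**Step 2: a square class with trivial symbols.** Let $V\subset L^\times/L^{\times2}$ consist of the classes with even valuation at every finite prime. Put $\rho=\operatorname{rk}\mathrm{Cl}(L)$. Taking square roots of ideals maps $V$ onto $\mathrm{Cl}(L)[2]$, with kernel the units modulo squares. Hence $\dim V=4+\rho$.

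The product of $-1$, $d_j$ and $-d_j$ is a square. So one of these numbers, say $w$, has Hilbert symbol $(w,D)_{p_1}=1$. For $v\mid p_2$ the local degree is 2, so $(w,D)_v=(w,D)_{p_2}^2=1$. Thus $(w,D)_v=1$ for all $v\in\Sigma$.

The class of $w$ lies in $V$, because $p_j$ has ramification index 2 in $L$. We claim that it is nontrivial. Since no $d_i$ is $-4$, the genus field $\mathbb Q(\sqrt{d_1},\dots,\sqrt{d_5})$ does not contain $\sqrt{-1}$, and therefore neither does $M$. So $-1$ and $-d_j$ are nonsquares in $\Omega$. We already know that $d_j$ is a nonsquare in $L$, which proves the claim.

**Step 3: counting quadratic extensions.** Let $J$ be the idèle group of $L$, and let $U$ be the subgroup of idèles that are units at all finite places. Define
$$\chi:J\to\{\pm1\}^\Sigma,\qquad \chi(x)=\big((x_v,D)_v\big)_{v\in\Sigma}.$$
This map is surjective on $U$, because each $v\in\Sigma$ ramifies in $k$. By Step 2, $\dim\chi(V)\le3+\rho$.

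Put $U'=U\cap\ker\chi$ and $Q=J/L^\times U'J^2$. If $u\in U$ is trivial in $Q$, write $u=au'x^2$ with $a\in L^\times$, $u'\in U'$ and $x\in J$. Then the class of $a$ lies in $V$, and $\chi(u)=\chi(a)$. So the image of $U$ in $Q$ has dimension at least $12-(3+\rho)$. The quotient of $Q$ by this image is $\mathrm{Cl}(L)/\mathrm{Cl}(L)^2$, of dimension $\rho$. Hence $\dim Q\ge9$.

By class field theory, $Q$ corresponds to a multiquadratic extension $E/L$ of degree at least $2^9$. Let $L(\sqrt b)\subseteq E$, and let $v$ be a finite place of $L$. On the local units, the character $(\,\cdot\,,b)_v$ is either trivial or equal to $(\,\cdot\,,D)_v$. So $L_v(\sqrt b)$ or $L_v(\sqrt{bD})$ is unramified over $L_v$.

It follows that $Ek/k$ is unramified. Therefore $\operatorname{rk}\mathrm{Cl}(k)\ge8=2+2\sqrt{8+1}$, and Golod–Shafarevich applies to $k\subset M$. ∎

For example, $D=(-31)(-3)(-11)(13)(5)=-66495$ has matrix 16, so its tower is infinite. Wang's hypothesis fails here. Indeed $F=\mathbb Q(\sqrt{-55})$ has class number 4, and $x^2+55y^2=124$ has no integer solution, so 31 does not split completely in $H$.

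## 5. Supplement: Wang's splitting question

In this section $F$ is any quadratic field, $\mathfrak p$ is a prime of $F$ above an unramified prime $p$, and $G$ is the ordinary or narrow 2-class group. Question 5.5 of [W] asks whether, for fixed $F$, the symbols $\left(\frac dp\right)$ determine whether $\mathfrak p$ has maximal order in $G$. Here $d$ runs over the prime discriminants of $F$.

They do. We may assume that $G$ has exponent $2^n>1$. The elements of order less than $2^n$ form a subgroup $G_0$ containing $G^2$. So having maximal order depends only on the class in $G/G^2$, that is, on the genus. If $p$ splits in $F$, the symbols give the genus of $\mathfrak p$. If $p$ is inert, which the symbols also detect, then $\mathfrak p$ has trivial class.

The same observation recovers the two splitting theorems of [W]. Take $G$ to be the ordinary 2-class group, so that $\mathfrak p$ has $|G|/\operatorname{ord}[\mathfrak p]$ factors in $H$.

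- **Theorem 5.3 of [W].** Let $F=\mathbb Q(\sqrt{\ell_1\ell_2})$ with primes $\ell_i\equiv1\pmod4$, and suppose $\left(\frac{\ell_1}p\right)=\left(\frac{\ell_2}p\right)=-1$. Then $G$ is cyclic. Both primes of $F$ above $p$ lie outside $G^2$, so each generates $G$. Hence $p$ has exactly two factors in $H$.

- **Theorem 5.4 of [W].** Let $F=\mathbb Q(\sqrt{-\ell_1\ell_2\ell_3})$ with primes $\ell_i\equiv3\pmod 4$. Suppose that $\left(\frac{-\ell_i}{\ell_j}\right)=-1$ for $i<j$, and that $G\cong C_2\times C_{2^n}$ with $n\ge2$. Then $G_0$ has index 2. It contains the class of the ramified prime above $\ell_2$, whose genus is $(-,-,+)$. So $G_0$ consists of the genera $(+,+,+)$ and $(-,-,+)$. Hence $\mathfrak p$ has exactly two factors in $H$ if and only if the symbols $\left(\frac{-\ell_i}p\right)$ are $(+,-,-)$ or $(-,+,-)$.
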